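# A short proof of the Fiore–Mahmoud correspondence for second-order algebraic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Mahmoud proved that second-order equational presentations are equivalent to second-order algebraic theories, and that the models of a presentation are equivalent to the functorial models of its theory. We give a short, self-contained proof of both equivalences. It uses one inductive lemma about terms and one induction on derivations. The rest follows from the fact that homomorphisms commute with the evaluation of terms.

## 1. The theorem

### Definitions

We recall the definitions of [1]. The facts implicit in them, such as associativity of composition, are proved below.

The letters $\Theta=(m_1,\dots,m_k)$ and $\Xi$ denote lists of natural numbers. For a family of sets $(A(n))_{n\in\mathbb N}$, put $A(\Theta)=\prod_iA(m_i)$. Maps and relations act on tuples componentwise.

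**Terms.** A signature $\Sigma$ is a set of operators $o$, each with an arity $|o|=(n_1,\dots,n_l)$. Let $W_\Theta(n)$ be the set of terms, up to renaming of bound variables, in variables $x_1,\dots,x_n$ and metavariables $\mathsf m_i$ of arity $m_i$. Each term has exactly one of the forms
$$x_j,\qquad \mathsf m_i[t_1,\dots,t_{m_i}],\qquad o_n(t_1,\dots,t_l).$$
In the last form $t_j\in W_\Theta(n+n_j)$, and $o_n$ binds its last $n_j$ variables. We write $t[\sigma]$ for capture-avoiding substitution of a tuple $\sigma$ for the variables of $t$. The *generic tuple* and the *generic term of $o$* are
$$\mu=\mu_\Theta=(\mathsf m_i[x_1,\dots,x_{m_i}])_i\in W_\Theta(\Theta),\qquad \bar o=o_0(\mu_{|o|})\in W_{|o|}(0).$$

For $t\in W_\Theta(n)$ and $u_i\in W_\Xi(p+m_i)$, *metasubstitution with $p$ parameters* gives a term $t\{u\}_p\in W_\Xi(p+n)$:
$$x_j\{u\}_p=x_{p+j},\qquad \mathsf m_i[\vec t\,]\{u\}_p=u_i[x_1,\dots,x_p,\vec t\{u\}_p],\qquad o_n(\vec t\,)\{u\}_p=o_{p+n}(\vec t\{u\}_p).$$
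We omit the subscript when $p=0$.

**Logic.** A presentation $E$ is a signature together with a set of axioms, each a pair of terms in some $W_\Theta(n)$. Provable equality $\equiv$ is the least family of equivalence relations that contains the axioms and is closed under the rule
$$s\equiv t,\quad u\equiv v\quad\Longrightarrow\quad s\{u\}_p\equiv t\{v\}_p.\tag{R}$$
In [1] the parameters are listed after the variables of $s$ and $t$. This makes no difference: the instance $p=0$, $s=t=\mathsf m[x_{\rho1},\dots,x_{\rho m}]$ shows that either version is closed under all renamings of variables.

Put $F_\Theta=W_\Theta/{\equiv}$. The *classifying category* $\mathbb M(E)$ has lists as objects, hom-sets $\mathbb M(E)(\Xi,\Theta)=F_\Xi(\Theta)$, identities $[\mu]$, and composition $[t]\circ[u]=[t\{u\}]$. Products are given by concatenation. For the empty presentation we write $\mathbb M$.

**Theories.** Put $U=(0)$. In the context $\Xi\times U^p$, write $\mathsf z_1,\dots,\mathsf z_p$ for the terms given by the last $p$ metavariables, which are nullary.

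A *second-order algebraic theory* is a small category $\mathbb T$ with an identity-on-objects functor $J:\mathbb M\to\mathbb T$ preserving finite products and exponentials by $U$. The latter are formed factorwise from $U\Rightarrow(m)=(m+1)$, whose evaluation map is $\mathsf m[x_1,\dots,x_m,\mathsf z_1]$.

We use the exponential condition in the following form. With $\mathrm{ev}_n=\mathsf m[\mathsf z_1,\dots,\mathsf z_n]:(n)\times U^n\to U$, all the *uncurrying* maps
$$\mathbb T(X,(n))\to\mathbb T(X\times U^n,U),\qquad f\mapsto J(\mathrm{ev}_n)\circ(f\times1)$$
are bijective. The two forms are equivalent because, up to permuting the factors $U$, uncurrying $n+1$ variables is uncurrying one and then $n$.

An *algebraic translation* is a functor $G:\mathbb T\to\mathbb T'$ with $GJ=J'$. It preserves projections and evaluation maps, hence tupling and currying. Theories and algebraic translations form the category $\mathbf{SOAT}$.

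**Syntactic translations.** A *syntactic translation* $\tau:E\to E'$ assigns a term $\tau_o\in W'_{|o|}(0)$ to each operator $o$ of $E$. It extends to terms by
$$\tau x_j=x_j,\qquad \tau(\mathsf m_i[\vec t\,])=\mathsf m_i[\tau\vec t\,],\qquad \tau(o_n(\vec t\,))=\tau_o\{\tau\vec t\,\}_n,$$
and it must send axioms to provable equations. The identity is $o\mapsto\bar o$, and composition is $(\tau'\tau)_o=\tau'(\tau_o)$. Parallel translations are identified when their values at each operator are provably equal. This gives the category $\mathbf{SOEP}$.

The identification is not stated in [1], but it is necessary. The theory with exactly one morphism between any two objects is terminal in $\mathbf{SOAT}$. Without the identification, no presentation would be terminal: a binary operator subject to no axioms can always be translated both to $\mathsf m_1[\,]$ and to $\mathsf m_2[\,]$.

Finally, $\mathrm{Mod}(E)$ is Fiore and Hur's category of presheaf models of $E$ [4], unpacked in Lemma 2. We write $\mathrm{Cart}(\mathbb T,\mathbf{Set})$ for the category of finite-product-preserving functors and natural transformations.

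> **Theorem (Fiore–Mahmoud).**
>
> **(A)** Each $\mathbb M(E)$ is a theory. With $\mathbb M(\tau)[t]=[\tau t]$, this construction is an equivalence $\mathbf{SOEP}\to\mathbf{SOAT}$. The internal language $\mathcal L$, recalled in §5, is a quasi-inverse. Thus $\mathbb M(\mathcal L\mathbb T)\cong\mathbb T$ and $\mathcal L\mathbb M(E)\cong E$ naturally.
>
> **(B)** For every presentation, $\mathrm{Mod}(E)\simeq\mathrm{Cart}(\mathbb M(E),\mathbf{Set})$. Hence, for every theory, $\mathrm{Mod}(\mathcal L\mathbb T)\simeq\mathrm{Cart}(\mathbb T,\mathbf{Set})$.

This comprises Theorems 4.1, 5.1, 5.2 and 6.1 and Corollary 6.1 of [1].

### Previous proofs and what is new

The theorem was announced in [1] and developed in full in [2, 3], which are the only direct proofs I know. Arkor and McDermott [10, 11] generalise second-order theories to all orders, and Uemura [12] treats dependent types. These frameworks use typed λ-calculi as their syntax. Recovering the statement above from them also requires a comparison with the syntax, logic and models of [4].

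What is new here is the proof. We regard models as ordinary many-sorted algebras, and use two observations.

1. The hom-sets of any theory form such algebras, with substitution given by precomposition and operators by postcomposition. The law for substituting under a binder is then associativity of composition.
2. Metasubstitution, interpretation in a model, interpretation in a theory and syntactic translation all become instances of one evaluation map. Their compatibility laws are instances of one identity, $(\star)$ below.

This removes the following steps.

| Step in [1–3] | Here |
|---|---|
| The substitution–metasubstitution lemma and two metasubstitution lemmas | Covered by Lemma 1 |
| The universal property of $\mathbb M$ among cartesian categories with an exponentiable object | Not needed |
| Translations commute with substitution and metasubstitution, and preserve derivability | No separate proofs needed |
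| Separate isomorphisms $\mathbb M(\mathcal L\mathbb T)\cong\mathbb T$ and $\mathcal L\mathbb M(E)\cong E$ | The first needs no induction, and the second is formal |
| Transport of the internal clone of operations and its coherence diagram, for (B) | Lawvere's first-order argument, with no exponentials |

Several ingredients are known, and we reprove them. The description of models by clones comes from [5, 2, 3, 9], and shifted clones appear in [9]. Freeness of syntax, and its use for metasubstitution, are due to Hamana [6] and Fiore [7]; see also [8]. Lemmas 3 and 4 are forms of the soundness, completeness and parameterisation results of [4].

The argument of §4 is Lawvere's [13]. Its starting point, that $\mathbb M(E)$ is dual to a category of free models, is noted without proof in a suppressed remark in the arXiv source of [1]. The clones of §5 are the generalised-element form of the clone of operations in [1].

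## 2. Evaluation of terms

A *clone* $A$ consists of sets $A(n)$, variables $x_1,\dots,x_n\in A(n)$, and substitution maps $A(k)\times A(n)^k\to A(n)$ satisfying
$$x_j[\sigma]=\sigma_j,\qquad a[x_1,\dots,x_k]=a,\qquad a[\sigma][\rho]=a[\sigma[\rho]].\tag{C1}$$
For $\sigma\in A(n)^k$, put
$$\sigma{\uparrow}m=(\sigma[x_1,\dots,x_n],\,x_{n+1},\dots,x_{n+m})\in A(n+m)^{k+m}.$$
A *$\Sigma$-clone* also has maps $o_n:\prod_jA(n+n_j)\to A(n)$, for every operator $o$ and every $n$, satisfying
$$o_k(a)[\sigma]=o_n\big((a_j[\sigma{\uparrow}n_j])_j\big).\tag{C2}$$
Variables, substitutions and the maps $o_n$ are the *basic operations*. Homomorphisms are families of maps that preserve them.

The *shift* $A^p$ has sets $A^p(n)=A(p+n)$, variables $x_{p+j}$, substitution $(a,\sigma)\mapsto a[x_1,\dots,x_p,\sigma]$, and operators $o_{p+n}$. It is a $\Sigma$-clone, since its laws are those of $A$ for substitutions fixing $x_1,\dots,x_p$. We have $(A^p)^q=A^{p+q}$, and a homomorphism $A\to B$ is also a homomorphism $A^p\to B^p$.

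The terms $W_\Theta$ form a $\Sigma$-clone. Indeed, (C2) is the defining clause of capture-avoiding substitution. For (C1), name bound variables from an alphabet disjoint from the $x_j$. Substitution is then literal replacement of the leaves $x_j$ of a tree, for which (C1) is immediate.

**Lemma 1.** *For every $\Sigma$-clone $A$ and every $a\in A(\Theta)$, there is exactly one homomorphism $W_\Theta\to A$ sending $\mu$ to $a$. We write it $t\mapsto t\{a\}$.*

*Proof.* Since $\mathsf m_i[\vec t\,]=\mu_i[\vec t\,]$, such a homomorphism must satisfy
$$x_j\{a\}=x_j,\qquad \mathsf m_i[\vec t\,]\{a\}=a_i[\vec t\{a\}],\qquad o_n(\vec t\,)\{a\}=o_n(\vec t\{a\}).\tag{1}$$
Let $h$ be the map defined by this recursion. It sends $\mu$ to $a$ and preserves variables and operators.

We prove $h(t[\sigma])=(ht)[h\sigma]$ by induction on $t$. The variable and metavariable cases follow from (C1). The operator case follows from (C2), provided that $h(\sigma{\uparrow}m)=(h\sigma){\uparrow}m$.

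If $\sigma$ consists of variables, so does $\sigma{\uparrow}m$, and the proviso holds. The induction therefore proves the claim for all such $\sigma$. In particular, $h$ commutes with weakening, $t\mapsto t[x_1,\dots,x_n]$. This gives the proviso for every $\sigma$, so the same induction proves the claim in general. ∎

For $a\in A^p(\Theta)$, write $t\{a\}_p$ for evaluation in $A^p$. In $W_\Xi^p$, recursion (1) is the definition of metasubstitution, so the notations agree. Thus *metasubstitutions are exactly the homomorphisms $W_\Theta\to W_\Xi^p$*.

By uniqueness in Lemma 1, every homomorphism $h$ satisfies
$$h(t\{a\}_p)=t\{ha\}_p.\tag{$\star$}$$

Each basic operation $\varphi:A(\Theta)\to A(n)$ has a generic term $\bar\varphi=\varphi(\mu_\Theta)\in W_\Theta(n)$. Since evaluation is a homomorphism,
$$\varphi(a)=\bar\varphi\{a\}.\tag{2}$$

## 3. Models and the classifying theory

The next lemma only unpacks the definition of a model. Presheaves play no further part after it.

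**Lemma 2.** *$\mathrm{Mod}(E)$ is the category of $\Sigma$-clones $A$ such that $s\{a\}_p=t\{a\}_p$ for every axiom $(s,t)$, every $p$ and every $a\in A^p(\Theta)$.*

*Proof.* Let $\mathbf F$ be the category of finite cardinals and functions. A model in [1, 4] is a functor $A:\mathbf F\to\mathbf{Set}$ with a monoid structure and compatible operators, satisfying the axioms. We take these in turn.

The monoid structure is for the tensor $(A\bullet A)(n)=\int^kA(k)\times A(n)^k$, with unit $\mathbf F(1,-)$. It supplies variables and substitution. The monoid laws are the first and third laws of (C1), together with
$$a[x_{\rho1},\dots,x_{\rho k}]=A(\rho)(a)\qquad(\rho:k\to n).$$
So a monoid is a clone whose substitution determines the functor. Conversely, in any clone this formula defines a functor, and the required naturality and dinaturality conditions are instances of (C1).

Exponentiating $A$ by $\mathbf F(m,-)$ gives $A(-+m)$, so an operator is a natural map $\prod_jA(-+n_j)\to A$. The strength in the compatibility condition sends $((a_j)_j,\sigma)$ to $(a_j,\sigma{\uparrow}n_j)_j$. That condition is therefore (C2), which includes naturality. The two notions of homomorphism also agree.

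A term $t\in W_\Theta(n)$ denotes a natural map $\prod_iA(-+m_i)\times\mathbf F(n,-)\to A$. An axiom is satisfied when its sides denote the same map. The exponential transpose of this map has components $t^\sharp:A^p(\Theta)\to A(p+n)$, obtained by weakening the argument to stage $p+n$ and evaluating at the injection $j\mapsto p+j$. The three clauses defining the denotation then read
$$x_j^\sharp(a)=x_{p+j},\qquad \mathsf m_i[\vec t\,]^\sharp(a)=a_i[x_1,\dots,x_p,\vec t^{\,\sharp}(a)],\qquad o_n(\vec t\,)^\sharp(a)=o_{p+n}(\vec t^{\,\sharp}(a)).$$
This is (1) for $A^p$, so $t^\sharp(a)=t\{a\}_p$. ∎

In particular, shifts of models are models.

**Lemma 3.** *Each $F_\Xi$ is a model. If $s\equiv t$, then $s\{a\}=t\{a\}$ in every model.*

*Proof.* By (2) and (R), the relation $\equiv$ respects the basic operations. So $F_\Xi$ is a $\Sigma$-clone and the quotient map is a homomorphism. For an axiom $(s,t)$, $(\star)$ and (R) give
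$$s\{[u]\}_p=[s\{u\}_p]=[t\{u\}_p]=t\{[u]\}_p.$$
Hence $F_\Xi$ is a model.

Having equal values in all models is an equivalence relation containing the axioms. It remains to check that it is closed under (R). Suppose it relates $s$ to $t$ and $u$ to $v$. For $a$ in a model $A$,
$$(s\{u\}_p)\{a\}=s\{u\{a\}\}_p=t\{v\{a\}\}_p=(t\{v\}_p)\{a\}.$$
The outer equalities are $(\star)$. The middle one holds because $u\{a\}=v\{a\}$ and $A^p$ is a model. ∎

Composition in $\mathbb M(E)$ is well defined by (R). It is associative by $(\star)$, which gives $t\{u\}\{v\}=t\{u\{v\}\}$. It is unital because Lemma 1 gives $\mu\{u\}=u$ and $t\{\mu\}=t$. Morphisms are tuples and $\mu_i\{u\}=u_i$, so concatenation is a product. The canonical functor $\mathbb M\to\mathbb M(E)$ preserves these products.

**Lemma 4.** *The substitution $\kappa_p(t)=t[\mathsf z_1,\dots,\mathsf z_p,x_1,\dots,x_n]$ defines an isomorphism of $\Sigma$-clones $F_\Xi^p\cong F_{\Xi\times U^p}$.*

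*Proof.* On terms, $\kappa_p$ relabels the leaves $x_1,\dots,x_p$ as $\mathsf z_1,\dots,\mathsf z_p$ and renumbers the other variables. It is therefore a bijection $W_\Xi^p\to W_{\Xi\times U^p}$. It preserves the basic operations, since on neither side do they bind or substitute for these $p$ leaves.

Both $\kappa_p^{-1}$ and the inclusion $W_\Xi\to W_{\Xi\times U^p}$ are homomorphisms, hence metasubstitutions. They preserve $\equiv$ by (R). So does $\kappa_p$, which is the inclusion followed by a substitution. ∎

Uncurrying in $\mathbb M(E)$ sends $t\in F_\Xi(n)$ to $t[\mathsf z_1,\dots,\mathsf z_n]=\kappa_n(t)$. By Lemma 4 it is bijective. Hence **$\mathbb M(E)$ is a theory**.

## 4. The semantic equivalence

For a model $A$, define $NA:\mathbb M(E)\to\mathbf{Set}$ by
$$NA(\Theta)=A(\Theta),\qquad NA([t])(a)=t\{a\}.$$
This is the construction of [1]. It is well defined by Lemma 3, is a functor by $(\star)$, and preserves products. By $(\star)$ again, homomorphisms give natural transformations.

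**$N$ is fully faithful.** A natural transformation $NA\to NB$ commutes with projections, so it comes from a unique family of maps $A(n)\to B(n)$. By (2), naturality at $[\bar\varphi]$ says that this family preserves $\varphi$. It is therefore a homomorphism.

**$N$ is essentially surjective.** Let $S:\mathbb M(E)\to\mathbf{Set}$ preserve finite products. Put $A(n)=S((n))$, and identify $S(\Theta)$ with $A(\Theta)$ through the projections. Define each basic operation $\varphi$ on $A$ to be $S[\bar\varphi]$.

For $a\in A(\Xi)$, define $h_a:F_\Xi\to A$ by $h_a(u)=S(u)(a)$. Then $h_a[\mu]=a$. Moreover, $h_a$ preserves the basic operations, since (2) gives
$$h_a(\varphi(u))=S([\bar\varphi]\circ u)(a)=\varphi(h_au).$$
Thus every finite tuple in $A$ is the image of a tuple in a model, under a map preserving the basic operations.

Each instance of (C1), (C2) or the conditions of Lemma 2 is an equation between composites of basic operations, applied to a finite tuple. So all of them hold in $A$, and $A$ is a model. By Lemma 1, $S[t](a)=h_a[t]=t\{a\}$. Hence $S\cong NA$.

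This proves $\mathrm{Mod}(E)\simeq\mathrm{Cart}(\mathbb M(E),\mathbf{Set})$.

## 5. The syntactic equivalence

### The hom-sets of a theory are clones

Let $\mathbb T$ be a theory. An *interpretation* $\omega$ of $\Sigma$ in $\mathbb T$ is a family of morphisms $\omega_o:|o|\to U$. For an object $X$, put $H_X(n)=\mathbb T(X,(n))$. Uncurrying the first $p$ variables gives identifications
$$H_X(p)\cong\mathbb T(X\times U^p,U),\qquad \prod_iH_X(p+m_i)\cong\mathbb T(X\times U^p,\Theta).\tag{3}$$
Using them, let $x_j$ be the projection onto the $j$th factor of $U^p$, and define
$$a[\sigma]=a\circ\langle\pi_X,\sigma\rangle,\qquad o_p(a)=\omega_o\circ a.$$

The laws (C1) are laws of products. Since $\langle\pi_X,\sigma{\uparrow}m\rangle=\langle\pi_X,\sigma\rangle\times1_{U^m}$, naturality of currying turns (C2) into
$$(\omega_o\circ a)\circ\langle\pi_X,\sigma\rangle=\omega_o\circ(a\circ\langle\pi_X,\sigma\rangle).$$
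So $H_X$ is a $\Sigma$-clone. Three properties follow directly from the defining formulas.

- **(H1)** Precomposition with a morphism $Y\to X$ is a homomorphism $H_X\to H_Y$.
- **(H2)** Identification (3) is an isomorphism $H_X^p\cong H_{X\times U^p}$.
- **(H3)** An algebraic translation $G:\mathbb T\to\mathbb T'$ gives a homomorphism $H_X\to H'_X$, where $\Sigma$ is interpreted in $\mathbb T'$ by $G\omega$.

**Lemma 5.** *Let $\mathbb T=\mathbb M(E')$ and $\omega_o=[\tau_o]$, for any terms $\tau_o\in W'_{|o|}(0)$. Then $H_\Xi$ is the clone $F'_\Xi$, with operators $o_p(a)=\tau_o\{a\}_p$. In particular, for $E'=E$ and $\tau_o=\bar o$, it is the $\Sigma$-clone $F_\Xi$.*

*Proof.* The underlying sets are equal. Uncurrying is $\kappa$, and $\kappa_{p+m}=\kappa_m\kappa_p$, so (3) is $\kappa_p$. The variables agree because $\kappa_nx_j=\mathsf z_j$ is the required projection.

Let $a\in F'_\Xi(k)$ and $\sigma\in F'_\Xi(n)^k$. Precomposition with $\langle\pi_\Xi,\kappa_n\sigma\rangle$ is the homomorphism that fixes the metavariables of $\Xi$ and sends $\mathsf z_j$ to $\kappa_n\sigma_j$. It sends $\kappa_ka=a[\mathsf z_1,\dots,\mathsf z_k]$ to $a[\kappa_n\sigma]=\kappa_n(a[\sigma])$. So the substitutions agree.

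Finally, Lemma 4 and $(\star)$ give $\omega_o\circ\kappa_pa=\tau_o\{\kappa_pa\}=\kappa_p(\tau_o\{a\}_p)$. ∎

### The universal property of $\mathbb M(E)$

Fix an interpretation $\omega$ in a theory $\mathbb T$. The identity $1_\Theta$ belongs to $\mathbb T(\Theta,\Theta)\cong H_\Theta(\Theta)$. For $t\in W_\Theta(n)$, define
$$[\![t]\!]=t\{1_\Theta\}\in\mathbb T(\Theta,(n)).$$
By (H1) and $(\star)$, every $f\in\mathbb T(X,\Theta)\cong H_X(\Theta)$ satisfies
$$t\{f\}=[\![t]\!]\circ f.\tag{4}$$

**Proposition 6.** *An algebraic translation $G:\mathbb M(E)\to\mathbb T$ with $G[\bar o]=\omega_o$ for all $o$ exists if and only if $[\![s]\!]=[\![t]\!]$ for every axiom $(s,t)$. It is then unique, and $G[t]=[\![t]\!]$.*

*Proof.* Suppose $G$ exists. By Lemma 5 and (H3), the map $t\mapsto G[t]$ is a homomorphism $W_\Theta\to H_\Theta$ sending $\mu$ to $1_\Theta$. So $G[t]=[\![t]\!]$ by Lemma 1. This proves uniqueness and necessity. Applied to the empty presentation and $G=J$, it also shows that $[\![t]\!]=Jt$ whenever $t$ contains no operators.

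Conversely, suppose $[\![s]\!]=[\![t]\!]$ for every axiom. By (4) and (H2), every $H_X$ is a model. By Lemma 3, the formula $G[t]=[\![t]\!]$ is then well defined. It preserves composition, because $(\star)$ and (4) give
$$[\![t\{u\}]\!]=t\{[\![u]\!]\}=[\![t]\!]\circ[\![u]\!].$$
It extends $J$, and so preserves identities. Finally, $[\![\bar o]\!]=o_0(1_{|o|})=\omega_o$. ∎

### $\mathbb M$ is fully faithful

Take $\mathbb T=\mathbb M(E')$ and $\omega_o=[\tau_o]$. By Lemma 5, recursion (1) for $[\![t]\!]$ is the recursion defining $\tau t$, taken modulo $\equiv$. Thus
$$[\![t]\!]=[\tau t].$$
Proposition 6 now says exactly that $\tau\mapsto\mathbb M(\tau)$ is a well-defined bijection from syntactic translations $E\to E'$ to algebraic translations $\mathbb M(E)\to\mathbb M(E')$. Its inverse reads off the values at the $[\bar o]$.

The identity functor has values $[\bar o]$, and $\mathbb M(\tau')\mathbb M(\tau)$ has values $[\tau'(\tau_o)]$. So identities and composites of syntactic translations correspond to those of functors. Hence $\mathbf{SOEP}$ is a category and $\mathbb M$ is a fully faithful functor.

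### The internal language is a quasi-inverse

Let $\mathbb T$ be a theory. Its *internal language* $\mathcal L\mathbb T$ is the following presentation [1]. For every $f:\Theta\to(n)$ in $\mathbb T$, there is an operator $o_f$ of arity $\Theta\times U^n$. Put
$$t_f=\kappa_n^{-1}(\bar o_f)\in W_\Theta(n).$$
This is $o_f$ applied to the metavariables of $\Theta$ and to $x_1,\dots,x_n$. For a morphism $f=\langle f_1,\dots,f_l\rangle$ into an arbitrary list, put $t_f=(t_{f_j})_j$. The axioms are
$$s\equiv t_{Js},\qquad t_{g\circ f}\equiv t_g\{t_f\},\tag{5}$$
for all $s:\Theta\to(n)$ in $\mathbb M$, and all $f:\Xi\to\Theta$ and $g:\Theta\to(n)$ in $\mathbb T$. For an algebraic translation $G$, the translation $\mathcal LG$ is $o_f\mapsto\bar o_{Gf}$.

Interpret $o_f$ in $\mathbb T$ by the uncurrying of $f$. By Proposition 6, applied with no axioms, $[\![-]\!]$ is an algebraic translation, so it commutes with uncurrying. Since $\bar o_f$ is the uncurrying of $t_f$, we get $[\![t_f]\!]=f$.

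Both sides of the first axiom in (5) therefore have value $Js$, and both sides of the second have value $g\circ f$. Proposition 6 now gives an algebraic translation
$$\varepsilon:\mathbb M(\mathcal L\mathbb T)\to\mathbb T,\qquad \varepsilon[t_f]=f.$$

The axioms (5) say that $\eta(f)=[t_f]$ is an algebraic translation in the other direction. Clearly $\varepsilon\eta=1$. The composite $\eta\varepsilon$ fixes each $[t_f]$, and hence its uncurrying $[\bar o_f]$. By uniqueness in Proposition 6, $\eta\varepsilon=1$. So $\varepsilon$ is an isomorphism.

For $G:\mathbb T\to\mathbb T'$, the algebraic translation $(\varepsilon')^{-1}G\varepsilon$ sends $[t_f]$ to $[t_{Gf}]$, and hence $[\bar o_f]$ to $[\bar o_{Gf}]$. By full faithfulness, $\mathcal LG$ is a syntactic translation and
$$\mathbb M(\mathcal LG)=(\varepsilon')^{-1}G\varepsilon.$$
It follows that $\mathcal L$ is a functor and that $\varepsilon:\mathbb M\mathcal L\cong1$ is natural. Since $\mathbb M$ is fully faithful, the isomorphisms $\mathbb M\mathcal L\mathbb M(E)\cong\mathbb M(E)$ lift to a natural isomorphism $\mathcal L\mathbb M\cong1$. This proves (A).

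Finally, §4 and the isomorphism $\varepsilon$ give
$$\mathrm{Mod}(\mathcal L\mathbb T)\simeq\mathrm{Cart}(\mathbb M(\mathcal L\mathbb T),\mathbf{Set})\cong\mathrm{Cart}(\mathbb T,\mathbf{Set}),$$
which completes (B). ∎
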